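\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Gravito-electromagnetic quasinormal modes and instability
of three dimensional G\"{o}del black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the coupled gravitational and electromagnetic perturbation
equations of the three dimensional G\"{o}del black hole in
Einstein-Maxwell-Chern-Simons theory. They reduce to a Klein-Gordon
equation for the perturbation of $F^2$, together with first order
equations at two special frequencies. For every non-extremal black hole
we obtain all normalizable quasinormal modes in closed form. For each
angular number there are finitely many damped modes, which we count,
and exactly one growing mode. Its frequency is $2i\alpha$, where
$\alpha$ is the Chern-Simons coupling. The growing modes extend to
exact solutions of the nonlinear equations, so every black hole of the
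family, extremal or not, is unstable against normalizable
perturbations. The spectrum of a test scalar is also finite for each
angular number. Hence the highly damped modes previously used to
quantize the entropy of this black hole do not exist.
\end{abstract}

\maketitle

\section{Introduction}

A black hole responds to a small disturbance at a discrete set of
complex frequencies, its quasinormal modes \cite{review}. Their
imaginary parts test its stability, and in holography they give the
relaxation rates of the dual thermal state \cite{bss}. The highly
damped modes have also been proposed as a guide to the quantization of
the horizon area \cite{hod,kunstatter,maggiore,kwon}.

In three dimensions these frequencies can often be found exactly. Test
fields have been treated on the BTZ black hole \cite{bss} and on the
warped AdS black holes of topologically massive gravity \cite{chen},
which Ferreira found to be stable against scalar modes \cite{ferreira}.
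Metric perturbations of the warped vacua of that theory were studied in
\cite{anninos}. Stability bounds for scalar fluctuations of warped vacua
in supergravity were recently obtained in \cite{maurelli}.

The three dimensional G\"{o}del black hole \cite{banados} is a warped
black hole supported by a topologically massive gauge field. Li
\cite{li} solved the scalar and Dirac equations on it, wrote down the
quasinormal conditions, and inferred an equally spaced entropy spectrum
from large overtones. Gonz\'alez, \"Ovg\"un, Saavedra and V\'asquez
\cite{gonzalez} extended the calculation to a charged scalar. Their
discrete frequencies are damped. They also found a continuum of growing
solutions, which they attributed to the closed timelike curves at large
radius. Both works keep the background fixed. The theory, however, has
a propagating degree of freedom of its own, in which the metric and the
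gauge field mix. To our knowledge its spectrum on the black hole has
not been determined.

In this paper we determine that spectrum. The coupled equations reduce
to the Klein-Gordon equation with mass squared $4(1-\alpha^2l^2)/l^2$,
and the metric perturbation is recovered by differentiation. The
reduction degenerates at $\omega=\pm2i\alpha$. At $\omega=2i\alpha$
there is a growing mode which leaves the master field unperturbed and
has no test field counterpart. We show that it is the only growing
quasinormal mode, and that it solves the full nonlinear equations.
The exact solution has the Kerr-Schild form. Such deformations of BTZ
and warped AdS geometries are known in massive gravity
\cite{chow,hmt,sachs,giribet}, and we borrow the ansatz from there.

Sec.~II describes the black hole and fixes the boundary conditions.
Sec.~III finds which roots of the scalar quasinormal conditions are
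actually modes. The coupled equations are reduced in Sec.~IV, and
their spectrum is obtained in Sec.~V. Sec.~VI gives the nonlinear
instability, Sec.~VII draws the consequence for entropy quantization,
and Sec.~VIII concludes.

\section{Three dimensional G\"{o}del black hole}

We consider the action
\begin{equation}\label{action}
I=\frac{1}{16\pi G}\int d^3x\left[\sqrt{-g}\left(R+\frac{2}{l^2}
-\frac14F_{\mu\nu}F^{\mu\nu}\right)
-\frac{\alpha}{2}\epsilon^{\mu\nu\rho}A_\mu F_{\nu\rho}\right].
\end{equation}
In terms of the one-form $B=*F$, its field equations are
\begin{equation}\label{eom}
R_{\mu\nu}=\frac12B_\mu B_\nu-\frac{2}{l^2}g_{\mu\nu},\qquad
dB=-2\alpha F,
\end{equation}
with the orientation specified below. For $0<\alpha l<1$ they have the
solution \cite{banados}
\begin{gather}
ds^2=(dt-2\alpha r\,d\varphi)^2-\Delta\,d\varphi^2+\frac{dr^2}{\Delta},
\qquad F=B_0\,dr\wedge d\varphi,\label{bh}\\
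\Delta=\lambda r^2-8G\nu r+\frac{4GJ}{\alpha}=\lambda(r-r_+)(r-r_-),
\end{gather}
where $\varphi$ has period $2\pi$ and
\begin{equation}\label{const}
\lambda=\frac{2(1+\alpha^2l^2)}{l^2},\qquad
\gamma=1-\frac{4\alpha^2}{\lambda},\qquad
B_0^2=\frac{4(1-\alpha^2l^2)}{l^2}=2\gamma\lambda .
\end{equation}
Thus $0<\gamma<1$, and $\gamma\to0$ is the BTZ limit. We take $\nu>0$
and real roots $r_+\ge r_-$, so that $r_++r_->0$. The function
$g_{\varphi\varphi}=4\alpha^2r^2-\Delta$ is positive on an interval
containing $r_+$, called the normal region. Outside that interval the
$\varphi$ circles are timelike.

The ingoing coordinates $dv=dt+2\alpha r\,dr/\Delta$ and
$d\chi=d\varphi+dr/\Delta$ are regular on the future horizon. We use the
coframe
\begin{equation}\label{frame}
e^1=d\chi,\qquad e^2=dr-\tfrac12\Delta\,d\chi,\qquad
e^3=dv-2\alpha r\,d\chi,
\end{equation}
in which $ds^2=2e^1e^2+(e^3)^2$. The dual frame is
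$e_1=\partial_\chi+2\alpha r\partial_v+\frac12\Delta\partial_r$,
$e_2=\partial_r$, $e_3=\partial_v$, and
\begin{equation}
de^1=0,\qquad de^2=\tfrac12\Delta'\,e^1\wedge e^2,\qquad
de^3=2\alpha\,e^1\wedge e^2 .
\end{equation}
The orientation is $*(e^2\wedge e^1)=e^3$. Then $F=B_0\,e^2\wedge e^1$
and $B=B_0e^3$. The vector dual to $B$ is the Killing vector
$B_0\partial_t$.

A mode is a perturbation with the dependence $e^{-i\omega t+im\varphi}$,
with $m$ an integer. Equivalently, it is $e^{\sigma v+im\chi}$ times a
function of $r$, where
\begin{equation}
\sigma=-i\omega .
\end{equation}
We always assume $\omega\neq0$. A mode is called quasinormal if it
satisfies two conditions.
\begin{itemize}
\item[(i)] It is smooth at $r=r_+$ in the ingoing coordinates.
\item[(ii)] It is normalizable. This means that, at fixed $t$ and
$\varphi$, its components in the orthonormal coframe
$(\sqrt\Delta\,d\varphi,\ dr/\sqrt\Delta,\ e^3)$ are square integrable
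with respect to $dr$ near infinity.
\end{itemize}
For a scalar, (ii) is the convergence of the Klein-Gordon product,
because $\sqrt{-g}\,g^{tt}\to\gamma$. For the coupled system we impose
(ii) on the gauge invariant amplitudes of Sec.~IV. In applying it one
must remember that, at fixed $t$ and $\varphi$,
\begin{equation}\label{factor}
e^{\sigma v+im\chi}\propto r^{2\alpha\sigma/\lambda}\,[1+O(1/r)] .
\end{equation}

\section{Quasinormal modes of scalar field}

In this section $r_+>r_-$. We consider $\Box\Phi=\mu^2\Phi$ with
$\mu^2\geq0$. Its hypergeometric solution and the conditions
(\ref{cond}) below are due to Li \cite{li}. We rederive them in ingoing
coordinates, and then determine which of their roots are modes.

For $\Phi=e^{\sigma v+im\chi}y(r)$ the equation reads
\begin{equation}\label{radial}
\Delta y''+(\Delta'+2im+4\alpha\sigma r)\,y'
+(\sigma^2+2\alpha\sigma-\mu^2)\,y=0 .
\end{equation}
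In the variable $x=(r_+-r)/(r_+-r_-)\le0$ this is the hypergeometric
equation with parameters
\begin{equation}\label{abc}
a=\frac12+\frac{2\alpha\sigma}{\lambda}+s,\qquad
b=\frac12+\frac{2\alpha\sigma}{\lambda}-s,\qquad
c=1+\frac{2im+4\alpha r_+\sigma}{\lambda(r_+-r_-)},
\end{equation}
where
\begin{equation}\label{s}
s^2=M^2-\frac{\gamma\sigma^2}{\lambda},\qquad
M^2=\frac14+\frac{\mu^2}{\lambda},\qquad {\rm Re}\,s\ge0 .
\end{equation}
At infinity $y$ behaves as $r^{-a}$ or $r^{-b}$, with a logarithm if
$s=0$. By (\ref{factor}), $\Phi$ then behaves as $r^{-1/2-s}$ or
$r^{-1/2+s}$. If ${\rm Re}\,s=0$, no nonzero solution is normalizable.
If ${\rm Re}\,s>0$, the normalizable solutions are the multiples of
\begin{equation}\label{yinf}
y_\infty=(-x)^{-a}F(a,a-c+1;1+2s;1/x).
\end{equation}

For ${\rm Re}\,s\ge1/2$ this is the same as the Dirichlet condition
$\Phi\to0$. For ${\rm Re}\,s<1/2$ every solution tends to zero, so the
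Dirichlet condition selects nothing. This is the origin of the
continuum found in \cite{gonzalez}.

Let ${\rm Re}\,s>0$. The solution ${\bf F}=F(a,b;c;x)/\Gamma(c)$ is
analytic at the horizon for all values of the parameters. It satisfies
\cite{dlmf}
\begin{equation}\label{limit}
\lim_{x\to-\infty}(-x)^b\,{\bf F}=\frac{\Gamma(2s)}{\Gamma(a)\Gamma(c-b)} .
\end{equation}
A solution that is smooth at the regular singular point $x=0$ is
determined by its Taylor coefficients, which obey
$(j+1)(j+c)y_{j+1}=(j+a)(j+b)y_j$. This recursion has a one dimensional
solution space, spanned by ${\bf F}$, unless $c$ is a nonpositive
integer and $a$ or $b$ belongs to $\{0,-1,\dots,c\}$. In that exceptional
case every solution is smooth, including $y_\infty$, and the right side
of (\ref{limit}) vanishes as well. So in all cases a quasinormal mode
exists if and only if
\begin{equation}\label{cond}
{\rm Re}\,s>0\quad\text{and}\quad
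\big(a=-n\ \ \text{or}\ \ c-b=-n\big),\qquad n=0,1,2,\dots
\end{equation}

We call the two alternatives the right and left families. Put
$\rho=\sigma\sqrt{\gamma/\lambda}$, $\bar n=n+\frac12$ and
$N=\bar n+iq$. Both families then take the form
\begin{equation}\label{line}
s+k\rho+N=0,\qquad s^2+\rho^2=M^2,
\end{equation}
with
\begin{equation}\label{kq}
\begin{aligned}
k_R&=\sqrt{\frac{1-\gamma}{\gamma}},& q_R&=0,\\
k_L&=\frac{r_++r_-}{r_+-r_-}\,k_R,\qquad&
q_L&=\frac{2m}{\lambda(r_+-r_-)} .
\end{aligned}
\end{equation}
The first equation in (\ref{line}) gives
$k\,{\rm Re}\,\rho=-\bar n-{\rm Re}\,s<0$. Every scalar quasinormal mode
is therefore damped.

To solve (\ref{line}), use the identity
$(ks-\rho)^2+(s+k\rho)^2=(1+k^2)(s^2+\rho^2)$. It gives $ks-\rho=\pm Z$,
where $Z^2=(1+k^2)M^2-N^2$ and ${\rm Re}\,Z\ge0$. Hence
\begin{equation}\label{roots}
s=\frac{-N\pm kZ}{1+k^2},\qquad \rho=\frac{-kN\mp Z}{1+k^2}.
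\end{equation}
The lower sign always has ${\rm Re}\,s<0$. The upper sign has
${\rm Re}\,s>0$ exactly when $X={\rm Re}\,Z$ exceeds $\bar n/k$.

Suppose $X>0$. The real and imaginary parts of the equation for $Z^2$
give
\begin{equation}
X^2-\frac{\bar n^2q^2}{X^2}=(1+k^2)M^2-\bar n^2+q^2 .
\end{equation}
The left side increases strictly with $X$. Thus $X>\bar n/k$ if and only
if the right side exceeds $\bar n^2/k^2-k^2q^2$, and this simplifies to
$\bar n^2<k^2(M^2+q^2)$. If $X=0$, then $q=0$ and
$\bar n^2\ge(1+k^2)M^2$, so both inequalities fail.

We conclude that the scalar quasinormal frequencies are exactly
\begin{equation}\label{spectrum}
\omega_n=-i\sqrt{\frac{\lambda}{\gamma}}\;
\frac{kN+\sqrt{(1+k^2)M^2-N^2}}{1+k^2},\qquad
n+\frac12<k\sqrt{M^2+q^2}.
\end{equation}
Here the square root in the numerator has positive real part, and
$(k,q)$ takes the two values in (\ref{kq}). Each family has
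\begin{equation}\label{count}
\Big\lceil k\sqrt{M^2+q^2}-\tfrac12\Big\rceil
\end{equation}
members. As $\gamma\to0$ we have $k\to\infty$, and the infinite towers
of the BTZ black hole are recovered.

\section{Gravito-electromagnetic perturbation equations}

We now perturb the metric and the gauge field together. This section
includes the extremal case.

We first fix the gauge. A vector field $\xi=\xi^ae_a$ changes $\delta B$
by
\begin{equation}
{\cal L}_\xi B=B_0\left[(e_1\xi^3-2\alpha\xi^2)\,e^1
+(e_2\xi^3+2\alpha\xi^1)\,e^2+\sigma\xi^3\,e^3\right].
\end{equation}
Since $\sigma\ne0$, exactly one $\xi$ with the same mode dependence
sets $\delta B=0$. It is found without any integration, so it is smooth
wherever the perturbation is. The second equation in (\ref{eom}) then
gives $\delta F=0$, and $\delta A=d(\delta A_v/\sigma)$ is pure gauge.

The relation $B=*F$ must still hold in the perturbed metric. It requires
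$e^3$ to remain orthogonal to $e^1$ and $e^2$, and it fixes the length
of $e^3$ in terms of the norm of $e^1\wedge e^2$. The most general
metric allowed is therefore $2E^1E^2+(E^3)^2$, with
\begin{equation}\label{pframe}
E^1=(1+\psi)e^1+P_2e^2,\qquad E^2=(1+\psi)e^2+P_1e^1,\qquad
E^3=(1+2\psi)e^3 .
\end{equation}
To first order,
\begin{equation}\label{dg}
\delta g=4\psi\left[e^1e^2+(e^3)^2\right]+2P_1(e^1)^2+2P_2(e^2)^2,
\qquad \delta(B^2)=-4B_0^2\psi .
\end{equation}
No gauge freedom is left, so $\psi$, $P_1$ and $P_2$ are gauge
invariant. Condition (ii) says that $\psi$, $P_1/\Delta$ and
$\Delta P_2$ are square integrable.

It remains to impose the Einstein equation. The connection one-forms
$W=\omega^1{}_1$, $U=\omega^1{}_3$ and $V=\omega^2{}_3$ are determined by
\begin{equation}\label{cartan}
\begin{gathered}
dE^1=-W\wedge E^1-U\wedge E^3,\qquad dE^2=W\wedge E^2-V\wedge E^3,\\
dE^3=V\wedge E^1+U\wedge E^2 .
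\end{gathered}
\end{equation}
In three dimensions the Ricci tensor determines the curvature. When $B$
is proportional to $E^3$, the Einstein equation is thus equivalent to
\begin{equation}\label{curv}
\begin{gathered}
dU+W\wedge U=K\,E^1\wedge E^3,\qquad dV-W\wedge V=K\,E^2\wedge E^3,\\
dW-U\wedge V=K'\,E^1\wedge E^2,
\end{gathered}
\end{equation}
with $K=B^2/4-1/l^2$ and $K'=-B^2/4-1/l^2$. For (\ref{pframe}) these are
$K=-\alpha^2-B_0^2\psi$ and $K'=3\alpha^2-\lambda+B_0^2\psi$.

The calculation is shortest with boost weights. Assign the weights
$1,-1,0$ to $e^1,e^2,e^3$, the weights $1,-1$ to $U,V$, and the weights
$0,-2,2$ to $\psi,P_1,P_2$. Let $w=\frac12\Delta'e^1$. On a quantity of
weight $j$ define ${\cal D}=d+j\,w\wedge$, so that
${\cal D}e^1={\cal D}e^2=0$. On a function of weight $j$ write
${\cal D}=e^1D_1+e^2D_2+e^3T$, that is,
\begin{equation}
D_1=e_1+\tfrac12j\Delta',\qquad D_2=\partial_r,\qquad T=\partial_v .
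\end{equation}
The operator $D_1$ lowers the weight by one and $D_2$ raises it by one.
Both commute with $T$, which equals $\sigma$ on a mode. One finds
\begin{equation}\label{comm}
[D_1,D_2]=-(2\alpha T+j\lambda).
\end{equation}
On weight zero the wave operator is
\begin{equation}\label{box}
\Box=2D_1D_2+2\alpha T+T^2=2D_2D_1-2\alpha T+T^2 .
\end{equation}

To first order, the solution of (\ref{cartan}) is
\begin{equation}\label{conn}
\begin{aligned}
U&=\alpha E^1+\tilde U,&
\tilde U&=T\psi\,e^1+TP_2\,e^2-2D_2\psi\,e^3,\\
V&=-\alpha E^2+\tilde V,&
\tilde V&=TP_1\,e^1+T\psi\,e^2-2D_1\psi\,e^3,\\
W&=w+\alpha E^3+\tilde W,\quad&
\tilde W&=(D_1\psi-D_2P_1)\,e^1+(D_1P_2-D_2\psi)\,e^2 .
\end{aligned}
\end{equation}
Insert this in the first two equations of (\ref{curv}), and use
(\ref{cartan}) to eliminate $dE^1$ and $dE^2$. The result is
\begin{equation}
{\cal D}\tilde U+2\alpha\,e^3\wedge\tilde U=B_0^2\psi\,e^3\wedge e^1,\qquad
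{\cal D}\tilde V-2\alpha\,e^3\wedge\tilde V=B_0^2\psi\,e^3\wedge e^2 .
\end{equation}
By (\ref{box}), the $e^3\wedge e^1$ component of the first equation and
the $e^3\wedge e^2$ component of the second both give the master
equation
\begin{equation}\label{master}
\Box\psi=B_0^2\,\psi .
\end{equation}
The other four components are
\begin{align}
T(T-2\alpha)P_1&=-2D_1^2\psi,& T(T+2\alpha)P_2&=-2D_2^2\psi,\label{alg}\\
TD_2P_1&=(T-4\alpha)D_1\psi,& TD_1P_2&=(T+4\alpha)D_2\psi .\label{first}
\end{align}

In the last equation of (\ref{curv}), the components containing $e^3$
repeat (\ref{first}). Using $B_0^2=2\lambda-8\alpha^2$, its
$e^1\wedge e^2$ component is
\begin{equation}
D_2^2P_1+D_1^2P_2=(D_1D_2+D_2D_1-8\alpha^2)\psi .
\end{equation}
This follows from (\ref{first}): apply $D_2$ to the first equation and
$D_1$ to the second, add, use (\ref{comm}), and divide by $\sigma$.
Hence (\ref{master})--(\ref{first}) are equivalent to the full
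linearized equations.

The system is consistent. For a solution of (\ref{master}), the
relations (\ref{comm}) and (\ref{box}) give
\begin{align}
-2D_1D_2^2\psi&=D_2\left(T^2+2\alpha T-B_0^2\right)\psi
+2(2\alpha T+\lambda)D_2\psi=(T+2\alpha)(T+4\alpha)D_2\psi,\nonumber\\
-2D_2D_1^2\psi&=D_1\left(T^2-2\alpha T-B_0^2\right)\psi
-2(2\alpha T-\lambda)D_1\psi=(T-2\alpha)(T-4\alpha)D_1\psi .
\end{align}
So (\ref{alg}) implies (\ref{first}) unless $\sigma=\pm2\alpha$.

We have shown that, for $\sigma\neq0,\pm2\alpha$, the coupled modes
modulo gauge transformations are in one-to-one correspondence with the
modes of (\ref{master}). The metric is given by (\ref{dg}) with
\begin{equation}\label{recon}
P_1=-\frac{2D_1^2\psi}{\sigma(\sigma-2\alpha)},\qquad
P_2=-\frac{2\,\partial_r^2\psi}{\sigma(\sigma+2\alpha)} .
\end{equation}

The master equation has an independent check. Equations (\ref{eom})
imply $\nabla^\mu B_\mu=0$ and
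$\Box B_\mu=R_\mu{}^\nu B_\nu+4\alpha^2B_\mu$. With
$S_{\mu\nu}=\nabla_{(\mu}B_{\nu)}$, they give the exact identity
\begin{equation}
\Box(B^2)=2S_{\mu\nu}S^{\mu\nu}+B^2\,(B^2-B_0^2).
\end{equation}
On the black hole $S_{\mu\nu}=0$ and $B^2=B_0^2$, so the linearization of
this identity is (\ref{master}).

\section{Quasinormal modes of gravito-electromagnetic field}

Again let $r_+>r_-$. The master field is a scalar of mass $\mu=B_0$, for
which
\begin{equation}\label{M}
M^2=\tfrac14+2\gamma .
\end{equation}
There are three cases.

First let $\sigma\ne\pm2\alpha$. A coupled quasinormal mode has
$\psi\ne0$ by (\ref{recon}), and $\psi$ is a scalar quasinormal mode.
Conversely, let $\psi$ be a scalar quasinormal mode. Then $P_1$ and
$P_2$ are smooth at the horizon, since $D_1$ and $D_2$ have smooth
coefficients. At infinity $y_\infty$ is $r^{-a}$ times a convergent
series in $1/r$. On such a series $D_2$ lowers the power of $r$ by one,
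and $D_1$ raises it by at most one. Thus $P_1/\Delta$ and $\Delta P_2$
decay at least as fast as $\psi$. The coupled and scalar spectra
coincide in this case.

Next let $\sigma=2\alpha$. All scalar quasinormal modes are damped, so
$\psi=0$. Then (\ref{alg}) gives $P_2=0$ but leaves $P_1$ free. The only
remaining equation is $\partial_rP_1=0$, so
\begin{equation}\label{grow}
\delta g=e^{2\alpha v+im\chi}\,d\chi^2,\qquad \delta F=0 .
\end{equation}
This is smooth at the horizon. By (\ref{factor}), $P_1/\Delta$ falls off
as $r^{-1-\gamma}$, so it is normalizable. There is thus exactly one
mode for each $m$.

Finally let $\sigma=-2\alpha$. Now (\ref{alg}) requires
$\partial_r^2\psi=0$, so the radial function $y$ of $\psi$ is a
polynomial of degree at most one. If its degree is one, then
$|\psi|\sim r^{\gamma}$, which is not normalizable. A nonzero constant
does not solve (\ref{radial}), because
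$\sigma^2+2\alpha\sigma-B_0^2=-B_0^2\neq0$. Hence $\psi=0$ and $P_1=0$.
The remaining equation $(e_1+\Delta')P_2=0$ gives
\begin{equation}
P_2\propto e^{-2\alpha v+im\chi}\,
(r-r_+)^{-1-c}\,(r-r_-)^{c-1-2\gamma},
\end{equation}
with $c$ as in (\ref{abc}). Here $\Delta P_2$ falls off as
$r^{-1-\gamma}$. The solution is smooth at the horizon exactly when
$c+1=-n$. On the other hand, the scalar problem at this frequency has
$s=\frac12+\gamma$, $a=2\gamma$ and $b=-1$, so (\ref{cond}) also reduces
to $c+1=-n$. The two spectra therefore agree at this frequency too.

This proves our first main result.

{\it For every non-extremal G\"{o}del black hole and every integer $m$,
the nonzero gravito-electromagnetic quasinormal frequencies are the
damped frequencies (\ref{spectrum}) with $M^2=\frac14+2\gamma$, and the
single growing frequency}
\begin{equation}
\omega=2i\alpha .
\end{equation}
{\it The two damped families are finite, with the numbers of members
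given by (\ref{count}). At each frequency the mode is unique up to
normalization and gauge.}

For example, $\alpha^2l^2=1/3$ gives $\gamma=1/2$, $k_R=1$ and
$M^2=5/4$. The right family then consists of the one frequency
$\omega=-4i\alpha$.

\section{Instability of the black hole}

The growing mode does not rely on the linear approximation. For any
$r_+\geq r_-$, consider
\begin{equation}\label{exact}
ds^2=(dv-2\alpha r\,d\chi)^2-\left[\Delta(r)-H(v,\chi)\right]d\chi^2
+2\,d\chi\,dr,\qquad F=B_0\,dr\wedge d\chi .
\end{equation}
Take $E^1=e^1$, $E^2=e^2+\frac12He^1$ and $E^3=e^3$. Then
$F=B_0E^2\wedge E^1$ and $B=B_0E^3$, so the gauge field equation holds.
The exact solution of (\ref{cartan}) is
\begin{equation}
U=\alpha E^1,\qquad V=-\alpha E^2+\tfrac12\partial_vH\,E^1,\qquad
W=\tfrac12\Delta'E^1+\alpha E^3 .
\end{equation}
Its curvature is
\begin{equation}
\begin{gathered}
dU+W\wedge U=-\alpha^2E^1\wedge E^3,\qquad
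dW-U\wedge V=(3\alpha^2-\lambda)\,E^1\wedge E^2,\\
dV-W\wedge V=-\alpha^2E^2\wedge E^3
+\tfrac12\left(\partial_v^2H-2\alpha\partial_vH\right)E^3\wedge E^1 .
\end{gathered}
\end{equation}
Comparison with (\ref{curv}) shows that (\ref{exact}) is an exact
solution for
\begin{equation}\label{H}
H=f(\chi)\,e^{2\alpha v},
\end{equation}
where $f$ is any smooth real function of period $2\pi$. This solution is
smooth for all $v$ and $r$, and it tends to the black hole as
$v\to-\infty$.

The deformation is not a change of coordinates. Since $B_0\ne0$, the
Ricci tensor has a simple eigenvalue, whose unit eigenvector is
$\partial_v$. On the black hole this is a Killing vector, while here
\begin{equation}
{\cal L}_{\partial_v}g=2\alpha f(\chi)\,e^{2\alpha v}\,d\chi^2 .
\end{equation}
The two metrics are therefore not locally isometric wherever $f\ne0$.

The growth can change the causal character of the geometry. The norm of
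$\partial_\chi$ is $4\alpha^2r^2-\Delta+H$. If $f\le-\varepsilon<0$,
maximizing over $r$ shows that this norm is negative for every $r$ once
\begin{equation}\label{vstar}
v>\frac{1}{2\alpha}\ln\left[\frac{\lambda}{\varepsilon}
\left(\frac{(r_++r_-)^2}{4\gamma}-r_+r_-\right)\right].
\end{equation}
We have obtained our second main result.

{\it Every G\"{o}del black hole, including the extremal ones, is the limit
as $v\to-\infty$ of the exact solutions (\ref{exact}) and (\ref{H}).
They are smooth across $r=r_+$, differ from the black hole by a
normalizable perturbation, and depart from it at the rate $2\alpha$.
For negative $f$, however small, the normal region disappears after the
finite advanced time (\ref{vstar}).}

Let us compare the falloff with other boundary conditions. At fixed $t$
the only nonzero components of the deformation are
\begin{equation}
\delta g_{\varphi\varphi}=O(r^{1-\gamma}),\qquad
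\delta g_{r\varphi}=O(r^{-1-\gamma}),\qquad
\delta g_{rr}=O(r^{-3-\gamma}).
\end{equation}
Its frame components vanish at infinity, so it obeys the Dirichlet
condition. Their decay $r^{-1-\gamma}$ is the fast falloff $r^{-1/2-s}$
of the master equation at $\sigma=2\alpha$. The deformation is also
smaller than the terms of order $r$, $r^{-1}$ and $r^{-3}$ that
Comp\`ere and Detournay allow in these three components \cite{compere}.
Their expansion, however, is in integer powers of $r$. If imposed
literally, it would exclude the mode. Our statement concerns
normalizable perturbations.

The linear mode carries no mass, angular momentum or charge. The
variations of these quantities are conserved \cite{banados}, and for
this mode they are also proportional to $e^{2\alpha t}$, so they vanish.
There is no conflict with the stability of the BTZ black hole. At
$\gamma=0$ the deformation is as large as the leading term of
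$g_{\varphi\varphi}$, and it changes the boundary metric.

The surfaces of constant $t$ are timelike at large $r$, so evolution in
$t$ is not a Cauchy problem. By instability we mean the existence of the
growing solutions above. One may then ask whether the growth needs
closed timelike curves. It does not, as a closely related family shows.

Reverse the sign of both gauge field terms in (\ref{action}). The metric
(\ref{bh}) is then a solution with a real gauge field for $\alpha l>1$.
These are the causally regular black holes with negative gravitational
constant of \cite{moussa}. For them $-1<\gamma<0$ and
$g_{\varphi\varphi}>0$ on $r\ge r_+$. Hence
$g^{tt}=-g_{\varphi\varphi}/\Delta<0$, and $t$ is a time function on the
whole exterior. The equations of Sec.~IV and the solution (\ref{H})
remain valid, with $B_0^2$ in the Einstein equation standing for the
negative number $2\gamma\lambda$. The mode (\ref{grow}) is normalizable
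for $\gamma>-1/2$.

The remaining values of $\gamma$ are covered by the master equation.
Let $r_+>r_-$ and $\gamma<-1/8$, so that $M^2<0$. On the interval
$0<\sigma<(\lambda M^2/\gamma)^{1/2}$ we have $s=i\kappa(\sigma)$, with
$\kappa$ real and $\kappa'\ne0$. Choose a smooth function $h\ge0$, not
identically zero, with compact support in this interval away from
$2\alpha$. With $m=0$ set
\begin{equation}\label{packet}
\psi=\int h(\sigma)\,e^{\sigma v}F(a,b;c;x)\,d\sigma ,
\end{equation}
and construct $P_1$ and $P_2$ by applying (\ref{recon}) under the
integral. This solves the linearized equations and is smooth at the
horizon. There $\psi=\int h\,e^{\sigma v}d\sigma$ grows exponentially.

At fixed $t$ and large $r$, the integrands of $\psi$, $P_1/\Delta$ and
$\Delta P_2$ have the form
$r^{-1/2}\sum_\pm r^{\pm i\kappa}C_\pm(\sigma,1/r)$, with $C_\pm$
smooth. One integration by parts in $\sigma$ bounds the integrals by a
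multiple of $r^{-1/2}/\ln r$, which is square integrable. The ranges
$\gamma>-1/2$ and $\gamma<-1/8$ overlap. Every non-extremal black hole
of this causally regular family is therefore linearly unstable as well.

On the G\"{o}del black hole itself, packets like (\ref{packet}) can be
formed for real $\sigma>M\sqrt{\lambda/\gamma}$. They exist for test
scalars too, and they reflect the sign of $g^{tt}$ at infinity. The mode
(\ref{grow}) lies below that threshold and is a discrete mode of the
coupled system.

\section{Area and entropy quantization}

The quantization proposed in \cite{li} takes two transition frequencies
from the limit $n\to\infty$ at fixed $m$. By (\ref{spectrum}), neither
a test scalar nor the gravito-electromagnetic field has modes in this
limit. The spinor conditions of \cite{li} also have the form
(\ref{line}), with $M^2=(\mu+\alpha/2)^2/\lambda$ and with $\bar n=n$ in
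the right family. The same inequality therefore bounds $n$ for them.

The infinite sequences arise because the condition on $s$ is lost when
the quasinormal condition is squared. For the right family,
(\ref{roots}) gives
\begin{equation}\label{old}
\omega=-2i\alpha\bar n\pm\sqrt{\gamma\lambda\bar n^2-\mu^2-\lambda/4},
\end{equation}
which with the upper sign is Eq.~(24) of \cite{li}. Whenever the square
root is real, (\ref{roots}) also gives ${\rm Re}\,s=-\gamma\bar n<0$. The
field then behaves as $r^{-1/2+\gamma\bar n}$. It is not normalizable,
and for $\bar n>1/(2\gamma)$ it diverges at infinity.

Keeping these roots would not restore the argument. The spacing of
$|\omega|$ in (\ref{old}) tends to $\sqrt\lambda$, while the transition
frequency used in \cite{li} is $\lambda/2\alpha$. The two agree only in
the BTZ limit. So the equally spaced entropy spectrum does not follow
from the quasinormal modes of this black hole. We make no claim about
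whether it can be obtained by other means.

\section{Conclusion}

We have reduced the linearized Einstein-Maxwell-Chern-Simons equations
on the three dimensional G\"{o}del black hole to one Klein-Gordon
equation, with an explicit reconstruction of the metric. For
non-extremal black holes this gives the complete quasinormal spectrum at
nonzero frequency. For each angular number it consists of two finite
damped families and one growing mode with $\omega=2i\alpha$.

The growing mode is invisible both to test fields and to the master
field. It extends to exact solutions containing an arbitrary function,
so every black hole of the family is unstable against normalizable
perturbations. The finiteness of the damped families removes the basis
for quantizing the entropy with highly damped modes. We have not
classified the stationary perturbations or the damped modes of the
extremal black hole.

\end{document}
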